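# Tight Bounds on Braess's Paradox and on Approximate Equilibria in Multicommodity Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case severity of Braess's paradox in networks with $n$ vertices, $m$ edges and $k\ge2$ commodities, up to a constant factor in the exponent. It is $2^{\Theta(\Phi)}$, where

$$\Phi=m\log_2\Big(1+\frac{n\min\{k,n\}}{m}\Big).$$

In particular, deleting one edge from an $n$-vertex network can reduce every user's travel time by a factor of $2^{\Omega(n^2)}$. The best previous lower bound, due to Lin, Roughgarden, Tardos and Walkover (2005), was $2^{\Omega(n)}$, and it was open whether the worst case depends on $k$. The same quantity determines the price of anarchy for maximum latency and the sensitivity of selfish routing to approximate equilibrium behavior. We also show that the approximation threshold of selfish network design is $2^{\Theta(n^2)}$, unless P = NP.

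## 1. Introduction

### Model

An instance consists of a simple directed graph, commodities with distinct source–sink pairs and demands $r_i>0$, and continuous, nonnegative, nondecreasing edge latencies $\ell_e$. For a flow $f$ with edge loads $f_e$, we write:

- $L_i(f)$ for the latency of a shortest path of commodity $i$;
- $M(f)$ for the largest latency of a used path;
- $C(f)=\sum_e f_e\ell_e(f_e)$ for the social cost.

A flow is an *$\epsilon$-NE* if every path used by commodity $i$ has latency at most $(1+\epsilon)L_i(f)$. A *Nash flow* is a $0$-NE. Nash flows exist and all induce the same edge latencies [2].

The *Braess ratio* is the largest factor by which deleting edges can reduce the equilibrium latencies of all commodities simultaneously.

An *$(n,m,k)$-instance* has at most $n$ vertices, $m$ edges and $k$ commodities. We assume that $k\ge2$, that $n\le m\le n^2$, and that $n$ is sufficiently large. Then $\Phi\ge n$. All implied constants are absolute.

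### Previous results

Cheng and Jiang [6] ask how much an $\epsilon$-NE can improve or worsen the cost of a Nash flow, and how this depends on the latencies and the network. For polynomial latencies of degree $d$ they give exact bounds, of the form $1\pm\sqrt{d\epsilon}+O_d(\epsilon)$.

For arbitrary latencies, tight bounds were known in single-commodity settings. The cost ratio is at least $1/(1+h\epsilon)$ on series-parallel networks of depth $h$ [6]. Kleer and Schäfer [12] show that it is at most $(1+\epsilon)/(1-n\epsilon)$ on any network when $n\epsilon<1$. For several commodities, they give examples whose sensitivity to latency perturbations is exponential in $n$ [11].

These examples come from the study of Braess's paradox. With one commodity, the worst Braess ratio is $\lfloor n/2\rfloor$ [15]. For several commodities, Lin, Roughgarden, Tardos and Walkover [13] proved

$$2^{\Omega(n)}\le\text{worst Braess ratio}\le 2^{O(\min\{kn,\ m\log n\})}.$$

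They proved the same bounds for the maximum-latency price of anarchy, and ruled out a $2^{o(n)}$-approximation for network design unless P = NP. Their lower bound uses two commodities. Whether more commodities can make the paradox worse was left open; see [16]. To our knowledge these bounds have not been improved.

### New results

**Theorem 1 (Braess's paradox).**

(a) In every $(n,m,k)$-instance, $M(f)\le 2^{O(\Phi)}M(g)$ for every Nash flow $f$ and every flow $g$.

(b) There is an acyclic $(n,m,k)$-instance with unit demands in which every commodity has equilibrium latency $2^{\Omega(\Phi)}$, while after the deletion of one edge every commodity has equilibrium latency at most $1$.

Thus the worst Braess ratio and the worst maximum-latency price of anarchy are both $2^{\Theta(\Phi)}$. The table lists special cases. In each, the previous lower bound was $2^{\Omega(n)}$.

| Networks on $n$ vertices | Worst case |
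|---|---|
| unrestricted | $2^{\Theta(n^2)}$ |
| $k\le n$ commodities | $2^{\Theta(kn)}$ |
| $k\le n$ commodities and $O(n)$ edges | $k^{\Theta(n)}$ |
| $m\le n^{1.99}$ edges | $n^{\Theta(m)}$ |

**Theorem 2 (Approximate equilibria).** There are $\kappa_-=2^{\Omega(\Phi)}$ and $\kappa_+=2^{O(\Phi)}$ with the following properties. Below, $f$ is a Nash flow of positive cost and $g$ is an $\epsilon$-NE.

(a) In every $(n,m,k)$-instance,

$$\frac1{1+\kappa_+\epsilon}\le\frac{M(g)}{M(f)}\le\frac1{1-\kappa_+\epsilon},$$

where the upper bound requires $\kappa_+\epsilon<1$. The same holds for $C(g)/C(f)$ with $\kappa_+$ replaced by $\rho\kappa_+$, where $\rho=\sum_i r_i/\min_i r_i$. For equal demands, $\rho\le n^2$.

(b) For every $0<\epsilon\le1$, there is a unit-demand $(n,m,k)$-instance with an $\epsilon$-NE for which both ratios are at most $1/(1+\kappa_-\epsilon)$. If $\kappa_-\epsilon<1$, there is one for which both are at least $1/(1-\kappa_-\epsilon)$. If $\kappa_-\epsilon\ge1$, both can be arbitrarily large.

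So the tolerance at which approximate equilibria can become unboundedly worse than exact ones is $2^{-\Theta(\Phi)}$.

**Theorem 3 (Network design).** For some $c>0$, it is NP-hard to approximate within $2^{cn^2}$ the minimum, over subgraphs of an $n$-vertex network, of the maximum equilibrium latency.

By Theorem 1(a), keeping every edge achieves ratio $2^{O(n^2)}$.

Our lower bounds use steep piecewise-linear latencies. We do not optimize the constants in the exponents.

### Method

We construct networks in which ties between shortest paths force one edge to be far longer than another. Convex duality turns any such network into a Braess instance (Section 4). There are two main ingredients.

1. **Folding** (Section 3). A chain of $\Theta(n^2)$ gadgets can be placed on $O(n)$ vertices while keeping its shortest paths. With a simple doubling gadget, this gives the first two rows of the table.
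2. **Amortized multiplication** (Section 5). A gadget with only $O(q)$ edges can multiply a length by $q^{\Omega(q)}$. This gives the full theorem.

Several earlier ideas enter. Encoding linear equations in multicommodity flows goes back to Itai [10]; we encode them in the lengths. Separating path families by convexity is familiar from distance preservers [8]. Shortest-path structures forcing weights $2^{\Omega(n)}$ appear in [3, 17]. The second ingredient is a shortest-path analogue of the ill-conditioned matrices of Alon and Vu [1], with a different proof.

## 2. The upper bound

Let $\operatorname{reg}(f)$ be the largest amount by which the latency of a used path exceeds that of a shortest path of the same commodity.

**Lemma 4.** Let $\kappa=n^2(m+1)2^\Phi$. For all flows $f,g$ of an $(n,m,k)$-instance and every commodity $i$,

$$|L_i(f)-L_i(g)|\le\kappa\,(\operatorname{reg}(f)+\operatorname{reg}(g)).$$

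*Proof.* Group the commodities by source. There are $k_*\le\min\{k,n\}$ sources. Let $f^s,g^s$ be the edge loads originating at $s$.

Let $W$ be the linear space of vectors $((\zeta^s)_s,\zeta)$ in which each $\zeta^s$ is a signed circulation and $\zeta=\sum_s\zeta^s$. It contains $((f^s-g^s)_s,f-g)$.

A nonzero vector of $W$ is *elementary* if its support is minimal. Every vector of a subspace is a sum of elementary vectors whose nonzero entries have the same signs as its own [14].

*Claim.* Every elementary vector has a positive multiple that is integral and satisfies $\sum_s\|\zeta^s\|_1\le n(m+1)2^\Phi$.

To prove this, let $E_s$ be the support of $\zeta^s$. Parametrize the circulations on $E_s$ by the fundamental cycles of a spanning forest. Let $d$ be the total number of parameters. Then

$$\sum_s|E_s|\le d+k_*(n-1)\le d-1+k_*n.$$

By minimality, requiring the total circulation to vanish wherever $\zeta_e=0$ leaves a one-dimensional space. Choose $d-1\le m$ independent equations among these. By Cramer's rule, the space is spanned by a vector of signed maximal minors of their $(d-1)\times d$ matrix.

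The columns belonging to one source form a totally unimodular block, since they come from a fundamental cycle matrix. Expand a maximal minor along these blocks. Each term assigns the rows to sources and has value $0$ or $\pm1$. It vanishes unless each row $e$ is assigned to a source $s$ with $e\in E_s$. If $k_e$ counts these sources, the minor has absolute value at most

$$\prod_{\text{rows }e}k_e\le\Big(1+\frac{k_*n}{d-1}\Big)^{d-1}\le\Big(1+\frac{k_*n}{m}\Big)^m\le2^\Phi .$$

For $d=1$ the minor is $1$. There are at most $m+1$ cycles, each with at most $n$ edges, so the claim follows.

Now fix an edge $a$ with $f_a\ne g_a$. Decompose the difference of $f$ and $g$ as above, take an elementary summand with $\zeta_a\neq0$, and scale it as in the claim. Monotonicity of the latencies and $|\zeta_a|\ge1$ give

$$|\ell_a(f_a)-\ell_a(g_a)|\le\sum_e\zeta_e\big(\ell_e(f_e)-\ell_e(g_e)\big).\tag{1}$$

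Let $\pi_s$ be the distance from $s$ under the latencies of $f$. The reduced latency $\ell_e(f_e)+\pi_s(u)-\pi_s(v)$ of an edge $e=(u,v)\in E_s$ is nonnegative. If $\zeta_e^s>0$, then $f^s_e>0$, so the reduced latency is at most $\operatorname{reg}(f)$. Potentials cancel on a circulation, and hence

$$\sum_e\zeta^s_e\ell_e(f_e)\le\operatorname{reg}(f)\|\zeta^s\|_1 .$$

Symmetrically, $-\sum_e\zeta^s_e\ell_e(g_e)\le\operatorname{reg}(g)\|\zeta^s\|_1$. So the right side of (1) is at most $n(m+1)2^\Phi(\operatorname{reg}(f)+\operatorname{reg}(g))$. Paths have fewer than $n$ edges, which proves the lemma. ∎

**Proof of Theorem 1(a).** We have $\operatorname{reg}(f)=0$ and $\operatorname{reg}(g)\le M(g)$. Hence $M(f)\le(1+\kappa)M(g)$. ∎

**Proof of Theorem 2(a).** Put $L=\max_iL_i(g)$ and $C_0=\sum_ir_iL_i(g)$. Since $\operatorname{reg}(g)\le\epsilon L$, Lemma 4 gives

$$|M(f)-L|\le\kappa\epsilon L,\qquad |C(f)-C_0|\le\rho\kappa\epsilon C_0 .$$

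Also $L\le M(g)\le(1+\epsilon)L$ and $C_0\le C(g)\le(1+\epsilon)C_0$. The bounds follow with $\kappa_+=\kappa+1$. ∎

## 3. Devices and folding

A **device** is a simple acyclic digraph with a list of *equations* and two distinguished edges, *in* and *out*. Each distinguished edge is a weakly connected component by itself. An equation is a pair $(P,Q)$ of nonempty directed paths in different components. The *size* of a device is its total number of vertices, edges and equations.

A *solution* is a real edge weighting $w$ with $w(P)=w(Q)$ for every equation. It is *geodesic* if it is nonnegative and every path occurring in an equation is a shortest path between its ends.

The device has *gain* $\Gamma\ge1$ if every solution satisfies $w(\mathrm{out})=\Gamma w(\mathrm{in})$, and some geodesic solution has $w(\mathrm{in})=1$.

The *doubling device* consists of in, out and a two-edge path. Each edge of the path is equated with in, and the whole path is equated with out. Its gain is $2$. In Section 5 we prove the following.

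**Proposition 5.** For every integer $q\ge1$ there is a device of size $O(q)$ and gain $(q+1)^{\Omega(q)}$.

Now consider a simple acyclic network with a set $Z$ of edges and a nonempty set of *designated* paths for each commodity. Call a weighting *admissible* if it is nonnegative, vanishes on $Z$, and makes every designated path a shortest path.

The network is an **amplifier of gain $\Lambda$** if it has distinct edges $y,y'\notin Z$ such that:

- **(A1)** All terminals are distinct. Sources have no incoming edges and sinks have no outgoing edges. Each of $y,y'$ joins two nonterminals and is the only path between them.
- **(A2)** Every admissible $w$ satisfies $w(y')=\Lambda w(y)$.
- **(A3)** Some admissible $w^\circ$ has $w^\circ(y)=1$ and $w^\circ_e\ge1$ for all $e\notin Z$.

**Proposition 6 (Folding).** Given a device of size $O(q)$ and gain $\Gamma$, and integers $X,R\ge1$, there is an amplifier of gain $\Gamma^{XR}$ with $O(qX+q^2R)$ vertices, $O(qXR)$ edges and $O(qR)$ commodities.

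*Proof.*

**Step 1: rows.** For $a=0,\dots,R$, create a *port* with vertices $u_a,v_a,z_a$ and edges $y_a=(u_a,v_a)$, $(u_a,z_a)$ and $(v_a,z_a)$. The last two edges of each port form $Z$. Set $y=y_0$ and $y'=y_R$.

For $1\le a\le R$, *row* $a$ consists of ports $a-1$ and $a$ together with $X$ new copies of the device. Besides the equations of the copies, it has the linking equations

$$(y_{a-1},\mathrm{in}_1),\qquad(\mathrm{out}_j,\mathrm{in}_{j+1})\ \ (1\le j<X),\qquad(\mathrm{out}_X,y_a).$$

For each equation $E=(P,Q)$ of the row, add vertices $s_E,t_E$ and four *connectors*. Two go from $s_E$ to the first vertices of $P$ and $Q$, and two go from their last vertices to $t_E$.

Call the resulting graph $H_a$. Its connectors and its edges in $Z$ are called *neutral*. The word "component" will still mean a port or a component of a device copy.

Scaling a geodesic solution in each copy gives a weighting $\omega\ge0$ of all rows. It vanishes on neutral edges, satisfies all equations, and has $\omega(y_a)=\Gamma^{aX}$. Every path in an equation is $\omega$-shortest within its component.

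**Step 2: identifying vertices.** We assign each vertex a column $c$ and a height $h$.

Port $a$ has column $0$ if $a$ is even, and column $X+1$ if $a$ is odd. The copies in row $a$ occupy columns $1,\dots,X$, in order from port $a-1$ to port $a$. The vertices $s_E,t_E$ go in the column of a copy involved in $E$.

Port vertices have height $0$. In each column of each row, give the $O(q)$ other vertices distinct integer heights of absolute value $O(q)$, as follows:

- the vertices $s_E$ get negative heights;
- device vertices get positive heights in topological order;
- the vertices $t_E$ get heights above those of all device vertices.

Write $\Delta$ for the increase of a vertex function along an edge. Every non-port edge has $\Delta h\ge1$ and $|\Delta c|\le1$.

Define the *position* of a vertex $v$ of row $a$ by

$$p(v)=c(v)+3a\,h(v).$$

For a port vertex this does not depend on the row. Now identify all non-port vertices with the same pair $(h,p)$. No two vertices of one row are identified. The graph remains acyclic and has $O(q(X+qR))$ vertices.

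Define potentials $\psi_a=2ap-3a^2h$. On port edges, $\Delta\psi_a=0$ for every $a$. On a non-port edge of row $b$, for $a\ne b$,

$$\Delta\psi_b-\Delta\psi_a=3(b-a)^2\Delta h+2(b-a)\Delta c\ge1.\tag{2}$$

In particular, edges from different rows never become parallel, so the graph is simple.

**Step 3: commodities.** In each row, color the equations with $O(q)$ colors so that equations involving a common component get different colors. Greedy coloring suffices, since each equation conflicts with $O(q)$ others.

For each row and each color used, add a commodity with new terminals $\sigma,\tau$. For every equation $E=(P,Q)$ of that color, add edges $(\sigma,s_E)$ and $(t_E,\tau)$, and designate the paths $\sigma s_EPt_E\tau$ and $\sigma s_EQt_E\tau$.

For each row $a$, also add a *reference* commodity with new terminals $\sigma_a,\tau_a$. Add edges $(\sigma_a,v)$ and $(v,\tau_a)$ for every vertex $v$ of $H_a$. Designate all paths $\sigma_av\tau_a$, and all paths $\sigma_auv\tau_a$ in which $(u,v)$ is a neutral edge of $H_a$.

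The size bounds and (A1) are immediate.

**Step 4: proof of (A2).** Let $w$ be admissible and fix a row $a$. Put $\pi(v)=w(\sigma_a,v)$, and let $\bar w=w-\Delta\pi$ on $H_a$.

Comparing $\sigma_auv\tau_a$ with $\sigma_av\tau_a$ shows that $\bar w$ vanishes on neutral edges. For an equation $E=(P,Q)$, the paths $s_EPt_E$ and $s_EQt_E$ have equal $w$-length and the same ends. Hence $\bar w(P)=\bar w(Q)$. It follows that $\bar w(y_a)=\Gamma^X\bar w(y_{a-1})$.

Both $w$ and $\bar w$ vanish on the edges of $Z$ in this row. So $\pi$ is constant on each of the two ports, and $\bar w=w$ there. Therefore $w(y_a)=\Gamma^Xw(y_{a-1})$. Combining all rows gives (A2).

**Step 5: proof of (A3).** Let $B$ be the largest $\omega$-length of a path in an equation. For a color commodity and an equation $E=(P,Q)$, set $\omega(t_E,\tau)=B-\omega(P)$. Set $\omega=0$ on all other terminal edges.

Set every $\psi_a$ to zero on terminals, and count each terminal edge as belonging to the row of its commodity. With $U=B+1$, define

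$$w_e=\omega_e+U\Delta\psi_b(e)\qquad\text{for $e$ in row $b$}.$$

This is consistent on port edges.

Fix a commodity of row $a$. Subtracting $U\Delta\psi_a$ from $w$ changes none of its path lengths. After the subtraction, port edges and edges of row $a$ have weight $\omega\ge0$. By (2), every other edge that the commodity can use has weight at least $U$.

The designated paths of the reference commodity have length $0$, so they are shortest.

The designated paths of a color commodity have length $B$. A shorter path would have to stay in $H_a$ between its terminals. It would go from some $s_E$ through one component to some $t_{E'}$, where $E$ and $E'$ have the same color. The coloring forces $E=E'$. The two paths of $E$ lie in different components and are shortest there, so the length is at least $B$, a contradiction.

Finally, give sources a height below all other vertices and sinks a height above all others. Put $w^\circ=w+U'\Delta h$ for a large $U'$. This preserves shortest paths and the weights of port edges, and makes every other weight at least $1$. ∎

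## 4. From amplifiers to selfish routing

Write $x_+=\max\{x,0\}$. Give each commodity of an amplifier unit demand, and let $g$ split it evenly among the designated paths. For $\delta>0$, define

$$\ell_e(x)=\frac{(x-g_e)_+}{\delta}\quad(e\notin Z),\qquad \ell_e=0\quad(e\in Z).\tag{3}$$

Under $g$, all latencies vanish. The next lemma shows that a little extra traffic on $y$ changes this drastically.

**Lemma 7.** There are an admissible $w$ with $w(y)=1$ and a number $\mu>0$ with the following property. For all sufficiently small $\delta$, some flow on $w$-shortest paths, together with an extra load $\delta\mu$ on $y$, induces exactly the edge latencies $w$.

*Proof.* Let $w$ minimize $\frac12\|w\|_2^2$ among admissible weightings with $w(y)=1$. The feasible set is a polyhedron, and it is nonempty by (A3). The Karush–Kuhn–Tucker conditions give, for $e\notin Z$,

$$w_e=\mu\,\mathbf 1_{e=y}+\sum_{P,Q}\eta_{PQ}(\mathbf 1_{e\in Q}-\mathbf 1_{e\in P})+\nu_e.\tag{4}$$

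Here $P$ ranges over designated paths and $Q$ over all paths of the same commodity. The multipliers satisfy $\eta,\nu\ge0$ and $\nu_ew_e=0$. Also, $\eta_{PQ}>0$ implies $w(Q)=w(P)$. Multiplying (4) by $w_e$ and summing gives $\mu=\|w\|_2^2>0$.

Starting from $g$, move $\delta\eta_{PQ}$ units from $P$ to $Q$ for each pair. This is feasible for small $\delta$, and it uses only $w$-shortest paths. With the extra load on $y$, each edge $e\notin Z$ carries $g_e+\delta(w_e-\nu_e)$. Its latency is $(w_e-\nu_e)_+=w_e$. ∎

**Lemma 8.** Consider an amplifier of gain $\Lambda$. By adding two commodities, and $O(1)$ vertices and edges per commodity, one obtains an acyclic unit-demand instance in which all equilibrium latencies are at least $\Lambda$. After the deletion of one edge, all are at most $1$.

*Proof.* Write $y=(u,v)$ and $y'=(u',v')$, and use the latencies (3) with $\delta$ small.

Add a *trigger* commodity with new terminals $\sigma^\circ,\tau^\circ$. Give it an edge $(\sigma^\circ,\tau^\circ)$ of constant latency $1$, and edges $(\sigma^\circ,u)$ and $(v,\tau^\circ)$ of latency $0$. Let it send $\delta\mu$ through $y$ and the rest directly. Together with the flow of Lemma 7, this is a Nash flow. By (A2), $y'$ has latency $\Lambda$, so its load is $g_{y'}+\delta\Lambda$.

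We next pass this delay to every commodity. Let $k'$ be the current number of commodities, and put $\theta=\delta\Lambda/(2k')$. Make three changes.

- Move each source $\sigma_i$ to a new vertex $\sigma_i'$. Add an *access edge* $(\sigma_i',\sigma_i)$ of latency $\Lambda(x-1)_+/\theta$.
- Add a commodity $(\sigma^*,\tau^*)$ with zero-latency edges $(\sigma^*,u')$ and $(v',\tau^*)$, and $(\sigma^*,\sigma_i')$ and $(\sigma_i,\tau^*)$ for all $i$.
- Change the latency of $y'$ to $2(x-g_{y'}-1)_+/\delta$.

Let the new commodity send $\theta$ along each path $\sigma^*\sigma_i'\sigma_i\tau^*$, and the remaining $1-\delta\Lambda/2$ along $\sigma^*u'v'\tau^*$. Then $y'$ and all access edges have latency $\Lambda$, and the other latencies are unchanged.

Every $\sigma^*$–$\tau^*$ path contains $y'$ or an access edge, and the other commodities have no new choices. So this is a Nash flow, and every commodity has latency at least $\Lambda$.

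Now delete $(\sigma^\circ,u)$. Route the amplifier commodities as in $g$, the trigger directly, and the last commodity through $y'$. The trigger has a single path, of latency $1$. Every other used path has latency $0$. This is a Nash flow. ∎

### Proof of Theorem 1(b)

We may assume $k\le n$ and $m\le kn$, since imposing these bounds changes $\Phi$ by at most a constant factor. Put $d=m/n\in[1,k]$, so that $\Phi=m\log_2(1+k/d)$.

Combine Propositions 5 and 6 with Lemma 8. For later use, give each commodity a new source joined to its old source by a private *entry edge* of latency $0$. For an absolute constant $A\ge1$, the instance has at most $A(qX+q^2R)$ vertices, $AqXR$ edges and $AqR$ commodities. Moreover,

$$\log\Lambda=\Omega\big(XRq\log(q+1)\big).$$

Let $\gamma=1/(2A)$.

**Case $k\ge1/\gamma$.** Choose

$$R=\max\{1,\lfloor\gamma d\rfloor\},\qquad q=\max\{1,\lfloor\gamma\sqrt{k/d}\rfloor\},\qquad X=\lfloor\gamma n/q\rfloor .$$

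Then $q^2R\le\gamma k\le\gamma n$, $qX\le\gamma n$ and $R\le d$. So the instance is an $(n,m,k)$-instance.

Also $qX\ge\gamma n/2$, $R\ge\gamma d/2$ and $q+1\ge\max\{2,\gamma\sqrt{k/d}\}$. Hence $\log\Lambda=\Omega(\Phi)$.

**Case $2\le k<1/\gamma$.** Here $\Phi=O(n)$, and the Fibonacci network of [13] suffices. We include a version for completeness.

For $1\le j\le p$, take edges $e_j=(u_j,v_j)$, $(v_j,u_{j+1})$ and $(v_j,u_{j+2})$. Join a source $\sigma_1$ to $u_1$ and to a hub. Join the hub to every $u_j$ with $j\le p$ even. Join a source $\sigma_2$ to $u_2$ and to every $u_j$ with $3\le j\le p$ odd.

Commodity $i\in\{1,2\}$ has a *main path* through $e_i,e_{i+2},\dots$. It ends at the commodity's sink, the vertex among $u_{p+1},u_{p+2}$ whose index has the parity of $i$.

Give $e_j$ weight $w_j$, where $w_1=1$ and $w_j=w_{j-1}+w_{j-3}+\cdots$. Give all other edges weight $0$. Then $w_j=w_{j-1}+w_{j-2}$ for $j\ge4$, so $w_p=2^{\Omega(p)}$.

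For $j\ge3$ of the parity of $i$, the main path reaches $u_j$ at length $w_{j-1}$. Every path from $\sigma_i$ to $u_j$ arrives through $e_{j-1}$ or $e_{j-2}$. By induction, the main path is shortest.

For each $2\le j\le p$, let the commodity of parity opposite to $j$ divert $2^{-j}$ units. These units go to $u_j$ at length zero, cross $e_j$, and rejoin their main path at $u_{j+1}$. These paths are also shortest.

The resulting load $x_j$ on $e_j$ exceeds $1$ for every $j\ge2$, because $2^{-j}>\sum_{j<l\le p}2^{-l}$. Give $e_1$ constant latency $1$. Give $e_j$ latency $w_j(x-1)_+/(x_j-1)$ for $j\ge2$, and give all other edges latency $0$.

The flow just described is then a Nash flow, with both latencies at least $w_p$. After deleting the edge into the hub, the main paths form a Nash flow with latencies $1$ and $0$. Add entry edges, and take $p$ to be a small constant multiple of $n$. ∎

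### Proof of Theorem 2(b)

Take the instance of Theorem 1(b). Let $f^{\rm hi}$ be its Nash flow, with all latencies at least $\Lambda=2^{\Omega(\Phi)}$. Let $f^{\rm lo}$ be the Nash flow after the deletion, viewed as a flow in the full network. Put $\kappa_-=(\Lambda-n)/n$.

*Improvement.* Give the entry edges constant latency $1/\epsilon$. Then $f^{\rm hi}$ is still a Nash flow, and $f^{\rm lo}$ is an $\epsilon$-NE. For each commodity, the ratio of a used latency in $f^{\rm lo}$ to that in $f^{\rm hi}$ is at most

$$\frac{1+\epsilon}{1+\epsilon\Lambda}\le\frac1{1+\kappa_-\epsilon}.$$

*Deterioration.* Instead, replace every latency $\ell_e$ by $(\ell_e-1)_+$, and give the entry edges constant latency $t>0$. Now $f^{\rm lo}$ is a Nash flow, with latency $t$ for every user.

Under $f^{\rm hi}$, every path has latency at least $\Lambda-n+t=n\kappa_-+t$, and the regret is at most $n$. So $f^{\rm hi}$ is an $\epsilon$-NE whenever $n\le\epsilon(n\kappa_-+t)$. Both cost ratios are then at least $(n\kappa_-+t)/t$.

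If $\kappa_-\epsilon<1$, take $t=n/\epsilon-n\kappa_-$. Otherwise, let $t\to0$. ∎

## 5. A device with gain $q^{\Omega(q)}$

We now prove Proposition 5. We first find a sparse graph whose shortest paths give a matrix with a very large determinant. We then turn that determinant into a large ratio between two variables. Notation in this section is local.

### 5.1 A large determinant

Let $T$ be a large power of two, and let $\operatorname{rev}$ be the bit-reversal permutation of $\{0,\dots,T-1\}$. The graph $G_T$ has vertices $(t,p)$ with $0\le t\le T$ and $p\in\mathbb Z_{T+1}^2$. For $t<T$ and $b\in\{0,1\}^2$, it has an edge

$$(t,p)\to(t+1,p+b)\qquad\text{of weight }W=1+(b_1+b_2)\operatorname{rev}(t).$$

There are $r=4T(T+1)^2$ edges.

A *line* starts at a vertex $(0,p)$ and has a parameter $\theta\in\{0,\dots,T\}^2$. At step $t$ it uses $b_i=1$ exactly when $\operatorname{rev}(t)<\theta_i$. This threshold rule is the one used for consistent digital segments in [7].

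A line makes $\theta_i$ moves in coordinate $i$. Any path with the same ends makes the same number, since that number lies in $\{0,\dots,T\}$ and is determined modulo $T+1$. The line makes its moves at the cheapest times. Hence **every line is the unique shortest path between its ends**.

Let $\mathcal F$ be the set of lines, and let $A$ be the line–edge incidence matrix.

**Lemma 9.** Some square submatrix of $A$ has determinant $r^{\Omega(r)}$ in absolute value.

*Proof.* We use a trace argument in the style of [5, 4]. Let $P,P'$ be independent uniformly random lines, with parameters $\theta,\theta'$.

Suppose they share their edges at steps $t$ and $t'\ge t$. By uniqueness of shortest paths, they agree on all $j=t'-t+1$ steps from $t$ to $t'$.

Choose $a$ with $2^a\le j<2^{a+1}$. The values of $\operatorname{rev}$ on these steps meet every aligned block of $T/2^a$ consecutive integers. None of these values lies in $[\min(\theta_i,\theta_i'),\max(\theta_i,\theta_i'))$. So $|\theta_i-\theta_i'|<2T/2^a$ for $i=1,2$. This has probability at most $(8/j)^2$.

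Given $\theta$ and $\theta'$, the lines occupy the same vertex at time $t$ with probability $(T+1)^{-2}$. Counting shared edges, we get

$$\mathbb E|P\cap P'|^2\le\frac{2T}{(T+1)^2}\sum_{j\ge1}\frac{64}{j^2}\le\frac{256}T .$$

The $r\times r$ matrix $\Sigma=A^{\mathsf T}A/|\mathcal F|$ therefore satisfies $\operatorname{tr}\Sigma=T$ and $\operatorname{tr}\Sigma^2\le256/T$. Its eigenvalues that are at least $T/(2r)$ sum to at least $T/2$. By Cauchy–Schwarz, there are at least $T^3/1024$ of them. Hence

$$\det(I+r\Sigma)\ge(T/2)^{T^3/1024}=r^{\Omega(r)}.$$

Let $D$ be the largest absolute value of a minor of $A$. By Cauchy–Binet, summing over row sets $J$ and column sets $J'$,

$$\det(I+r\Sigma)=\sum_{|J|=|J'|}\Big(\frac r{|\mathcal F|}\Big)^{|J|}\det(A_{J,J'})^2\le D^2\,2^r\Big(1+\frac r{|\mathcal F|}\Big)^{|\mathcal F|}\le D^2(2e)^r .$$

So $D\ge r^{\Omega(r)}$. ∎

Pad this submatrix with an identity block. This gives an $r\times r$ zero–one matrix $K$ with $|\det K|\ge r^{\Omega(r)}$.

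### 5.2 Programs

A *program* is a system of equations in real variables, of two kinds:

- $x+y=z$, at cost $1$;
- $\mathbf y=K\mathbf x$, for $r$-tuples of variables, at cost $r$.

Variables may repeat. So creating a zero, copying and subtracting each cost $O(1)$. Multiplying by a positive integer $\lambda$ costs $O(\lambda)$.

**Lemma 10.** Suppose a program of cost $N$ has variables $\alpha,\beta$ such that $\beta=\Gamma\alpha$ in every solution, where $\Gamma\ge1$. Suppose also that $\alpha=1$ in some solution. Then there is a device of size $O(N)$ and gain $\Gamma$.

*Proof.* Represent each variable $x$ as the difference of the weights of two single-edge components $x^+$ and $x^-$.

For an equation $x+y=z$, add two three-edge paths. Equate the edges of the first with $x^+,y^+,z^-$, and those of the second with $x^-,y^-,z^+$. Then equate the two paths. In the same way, impose $\mathrm{in}+\alpha^-=\alpha^+$ and $\mathrm{out}+\beta^-=\beta^+$.

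Using $O(r)$ copies and zeros, an equation $\mathbf y=K\mathbf x$ reduces to at most $r$ equations

$$\upsilon_P=\sum_{e\in P}\xi_e .$$

Here the $P$ are lines, and the variables $\xi_e,\upsilon_P$ are new for this matrix equation. Add two copies $G_T^+$ and $G_T^-$ of $G_T$. In $G_T^\pm$, equate each edge $e$ with $\xi_e^\pm$, and each required line $P$ with $\upsilon_P^\pm$. This has size $O(r)$.

Every solution of the device yields a solution of the program, and so satisfies $\mathrm{out}=\Gamma\cdot\mathrm{in}$.

Conversely, take a solution of the program with $\alpha=1$. For a large $U$, set $\xi_e^-=UW_e$ and $\xi_e^+=UW_e+\xi_e$. Let $\upsilon_P^\pm$ be the corresponding path sums. These weights are nonnegative. Lines remain shortest, because they are uniquely shortest under $W$.

Write every other variable as a difference of nonnegative numbers. Each path in an equation, other than a line, is the only path between its ends. So we obtain a geodesic solution with $\mathrm{in}=1$. ∎

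### 5.3 From a determinant to a large primitive vector

An integer vector is *primitive* if its entries have greatest common divisor $1$. A large determinant need not give a large primitive solution, because the cofactors may share large factors. We remove these factors by a small perturbation.

Put $s=r^3$ and $[s]=\{1,\dots,s\}$. Let $S$ be the shift matrix, with $Se_i=e_{i+1}$ for $i<r$ and $Se_r=0$.

**Lemma 11.** There are $\lambda,\mu\in[s]$ such that $\lambda I-K^s-\mu S$ is nonsingular, and the kernel of its last $r-1$ rows is spanned by a primitive vector $x$ with $\|x\|_\infty\ge r^{\Omega(rs)}$.

*Proof.* Lagrange interpolation gives the following fact.

$(*)$ If $p$ is a polynomial of degree at most $r$, then any $r+1$ elements of $[s]$ include some $u$ with $|p(u)|\ge|p(0)|/s^{r+1}$.

*Choosing $\mu$.* Let $B=K^s+\mu S$ and

$$D=\det[e_1,Be_1,\dots,B^{r-1}e_1].$$

As a polynomial in $\mu$, $D$ is monic of degree $r(r-1)/2$. So it is nonzero at more than $r$ elements of $[s]$. By $(*)$, we can fix $\mu\in[s]$ with

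$$D\ne0,\qquad|\det B|\ge|\det K|^s/s^{r+1}.$$

The operator norm of $K$ is at most $r$. Hence $B$, and $\lambda I-B$ for every $\lambda\in[s]$, have norm at most $r^{2s}$. By Hadamard's inequality, $|D|\le r^{sr^2}$.

*Bounding common factors.* Put $v(\lambda)=\operatorname{adj}(\lambda I-B)e_1$, and let $d(\lambda)$ be the greatest common divisor of its entries.

The coefficient of $\lambda^{r-1-j}$ in $\operatorname{adj}(\lambda I-B)$ is a monic integer polynomial of degree $j$ in $B$. Therefore

$$v(\lambda)=V(\lambda^{r-1},\dots,\lambda,1)^{\mathsf T}$$

for an integer matrix $V$ with $\det V=D$. Multiplying by $\operatorname{adj}V$ and reading the last entry shows that $d(\lambda)$ divides $D$.

The first entry $v_1(\lambda)$ is a monic polynomial of degree $r-1$. So for distinct $\lambda_1,\dots,\lambda_r\in[s]$,

$$1=\sum_{i=1}^r\frac{v_1(\lambda_i)}{\prod_{j\ne i}(\lambda_i-\lambda_j)}.$$

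The $i$th denominator divides $(\lambda_i-1)!\,(s-\lambda_i)!$, which divides $s!$. Hence every common divisor of $d(\lambda_1),\dots,d(\lambda_r)$ divides $s!$.

Fix a prime, and sort its exponents in $d(1),\dots,d(s)$. The largest $r-1$ are each at most its exponent in $D$. The others are each at most its exponent in $s!$. Consequently,

$$\prod_{\lambda=1}^sd(\lambda)\le|D|^r(s!)^s\le r^{4s^2}.$$

At least $s/2$ values of $\lambda$ therefore have $d(\lambda)\le r^{8s}$.

*Choosing $\lambda$.* By $(*)$, one of these values also satisfies

$$|\det(\lambda I-B)|\ge|\det K|^s/s^{2r+2}>0.$$

Since $(\lambda I-B)v(\lambda)=\det(\lambda I-B)e_1$, the primitive vector $x=v(\lambda)/d(\lambda)$ spans the stated kernel. Moreover,

$$\sqrt r\,\|x\|_\infty\ge\|x\|_2\ge\frac{|\det K|^s}{s^{2r+2}\,r^{10s}}\ge r^{\Omega(rs)}.\qquad∎$$

### 5.4 Proof of Proposition 5

Take $\lambda,\mu,x$ from Lemma 11, and put $N=r(s+1)$. Consider the following $N-1$ equations in $N$ variables $\mathbf z=(\mathbf x^0,\dots,\mathbf x^s)$:

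$$\mathbf x^j=K\mathbf x^{j-1}\quad(1\le j\le s),\qquad\lambda x^0_i=x^s_i+\mu x^0_{i-1}\quad(2\le i\le r).$$

A program of cost $O(N)$ imposes them. Their solutions are the multiples of the primitive vector $\xi=(x,Kx,\dots,K^sx)$, and $\|\xi\|_\infty\ge N^{\Omega(N)}$. Their coefficient vectors $a_1,\dots,a_{N-1}$ are integral, span $\xi^\perp$, and have entries of absolute value at most $s$.

By Bézout's identity, some $c\in\mathbb Z^N$ satisfies $c\cdot\xi=1$. Write

$$c=\frac{\xi}{\|\xi\|_2^2}+\sum_it_ia_i,$$

and subtract $\sum_i\lfloor t_i\rfloor a_i$. The new integer vector $c$ still satisfies $c\cdot\xi=1$. It also satisfies $\|c\|_\infty\le1+(N-1)s<N^2$.

The form $c\cdot\mathbf z$ can be computed at cost $O(N)$ by the bucket method of Yao [18]. Separating signs and the two base-$N$ digits reduces it, at cost $O(N)$, to four forms with coefficients in $\{0,\dots,N-1\}$. For each such form, let $b_j$ be the sum of the variables with coefficient $j$. Compute all $b_j$, then all suffix sums $\sum_{l\ge j}b_l$ for $j\ge1$. Adding the suffix sums gives $\sum_jjb_j$.

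Let $\alpha=c\cdot\mathbf z$. Choose $i$ with $|\xi_i|$ maximal, and let $\beta=\operatorname{sign}(\xi_i)z_i$. Every solution has $\mathbf z=\alpha\xi$, and hence $\beta=\|\xi\|_\infty\alpha$. The solution $\mathbf z=\xi$ has $\alpha=1$. Lemma 10 gives a device of size $O(N)$ and gain $N^{\Omega(N)}$.

Finally, $N=\Theta(T^{12})$, and $T$ can be any sufficiently large power of two. So every sufficiently large $q$ is within a constant factor of an available $N$. For bounded $q$, use the doubling device. ∎

## 6. Hardness of network design

**Proof of Theorem 3.** As in [15], we reduce from the following NP-complete problem [9]. Given a digraph $J$ on $N$ vertices with distinct terminals $a_1,b_1,a_2,b_2$, are there vertex-disjoint paths from $a_1$ to $b_1$ and from $a_2$ to $b_2$? In the design problem, a subgraph that disconnects a commodity has value $\infty$.

*Construction.* Apply Proposition 6 to the doubling device with $X=R=N$. The resulting amplifier has $O(N)$ vertices, $|Z|=O(N)$ and $\Lambda=2^{N^2}$. Give it the latencies (3), with $\delta$ fixed below.

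Write $y=(u,v)$. Add $J$ with zero latencies, and a new vertex $\tau$. Add edges $(b_2,u)$ and $(v,\tau)$ of latency $0$, and an edge $(b_1,\tau)$ of latency $1$. Add unit-demand commodities $(a_1,\tau)$ and $(a_2,b_2)$.

We *protect* these three edges and all edges of $Z$ as follows. Subdivide the edge, keeping its total constant latency, and add a commodity between the ends of each half. Each half is the only path of its commodity, so it cannot be deleted. The instance has $n=O(N)$ vertices.

*Choice of $\delta$.* Every amplifier edge outside $Z$ lies on a designated path, so it has $g_e\ge N^{-O(1)}$. The weighting $w^\circ$ of Step 5 can be taken with entries at most $2^{O(N^2)}$.

In Lemma 7 we have $\|w\|_2\le\|w^\circ\|_2$. By Carathéodory's theorem, the multipliers $\eta,\nu$ in (4) can be supported on linearly independent constraint vectors. These have entries $0,\pm1$, so Cramer's rule bounds the multipliers by $2^{N^{O(1)}}$.

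Thus, for a sufficiently large absolute integer $c_0$, the value $\delta=2^{-N^{c_0}}$ is small enough for Lemma 7. It also satisfies $\delta\mu\le1$ and

$$\delta\Lambda\|w^\circ\|_1\le\min\Big\{1,\min_{e\notin Z}g_e\Big\}.\tag{5}$$

The construction takes polynomial time.

*Yes-instances.* Within $J$, keep only the two disjoint paths. Commodity $(a_1,\tau)$ then has a single path, of latency $1$. Routing the amplifier commodities as in $g$ gives a Nash flow of maximum latency $1$.

*No-instances.* Consider a subgraph of finite value. It contains all protected edges, a path from $a_2$ to $b_2$, and a path from $a_1$ to $b_1$ or $b_2$. A path from $a_1$ to $b_1$ must meet the path from $a_2$ to $b_2$. So in either case $a_1$ reaches $b_2$.

First suppose that $a_1$ also reaches $b_1$ and that no amplifier edge is deleted. Commodity $(a_1,\tau)$ then acts as the trigger of Lemma 8. Lemma 7 gives a Nash flow in which $y'$ is used and has latency $\Lambda$.

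Otherwise, let $x$ be the load vector of any flow in the subgraph. The amplifier commodities have no paths outside the amplifier, and $g$ uses only $w^\circ$-shortest paths. Summing over amplifier edges outside $Z$, we get

$$\sum_ew_e^\circ(x_e-g_e)\ge0.$$

If $a_1$ does not reach $b_1$, an additional unit crosses $y$, and this sum is at least $1$. If an edge $e$ is deleted, its term is at most $-g_e$, so the other terms total at least $g_e$.

In either case, (5) gives an edge $e'\notin Z$ with $x_{e'}-g_{e'}\ge\delta\Lambda$. This edge is used and has latency at least $\Lambda$.

So the optimum is at most $1$ for yes-instances, and at least $2^{N^2}=2^{\Omega(n^2)}$ for no-instances. ∎

## References

1. N. Alon and V. H. Vu. Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs. *J. Combin. Theory A* 79, 1997.
2. M. Beckmann, C. B. McGuire and C. B. Winsten. *Studies in the Economics of Transportation*. Yale University Press, 1956.
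3. A. Bernstein, G. Bodwin and N. Wein. Are there graphs whose shortest path structure requires large edge weights? ITCS 2024. arXiv:2308.13054.
4. G. Bodwin, C. Deng, J. Gao, G. Hoppenworth, J. Upadhyay and C. Wang. The discrepancy of shortest paths. ICALP 2024. arXiv:2401.15781.
5. B. Chazelle and A. Lvov. A trace bound for the hereditary discrepancy. *Discrete Comput. Geom.* 26, 2001.
6. Y. Cheng and T. Jiang. How much can approximate equilibria change the social cost of selfish routing? arXiv:2611.01234, 2026.
7. T. Christ, D. Pálvölgyi and M. Stojaković. Consistent digital line segments. *Discrete Comput. Geom.* 47, 2012.
8. D. Coppersmith and M. Elkin. Sparse sourcewise and pairwise distance preservers. *SIAM J. Discrete Math.* 20, 2006.
9. S. Fortune, J. Hopcroft and J. Wyllie. The directed subgraph homeomorphism problem. *Theoret. Comput. Sci.* 10, 1980.
10. A. Itai. Two-commodity flow. *J. ACM* 25, 1978.
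11. P. Kleer and G. Schäfer. The impact of worst-case deviations in non-atomic network routing games. SAGT 2016. arXiv:1605.01510.
12. P. Kleer and G. Schäfer. Path deviations outperform approximate stability in heterogeneous congestion games. SAGT 2017. arXiv:1707.01278.
13. H. Lin, T. Roughgarden, É. Tardos and A. Walkover. Stronger bounds on Braess's paradox and the maximum latency of selfish routing. *SIAM J. Discrete Math.* 25(4):1667–1686, 2011. Preliminary version in ICALP 2005.
14. R. T. Rockafellar. The elementary vectors of a subspace of $R^N$. In *Combinatorial Mathematics and its Applications*, 1969.
15. T. Roughgarden. On the severity of Braess's paradox: designing networks for selfish users is hard. *J. Comput. Syst. Sci.* 72, 2006.
16. T. Roughgarden. Selfish routing and the price of anarchy. *Optima* 74, 2007.
17. M. Y. Wang and N. Wein. Exponential lower bounds for integer-weighted shortest-paths preservers of DAGs. arXiv:2609.12211, 2026.
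18. A. C. Yao. On the evaluation of powers. *SIAM J. Comput.* 5, 1976.
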